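\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{pro}[Th]{Proposition}
\newtheorem{rk}[Th]{Remark}
\newcommand{\bpr}{\noindent\emph{Proof: }}
\newcommand{\epr}{\hfill$\Box$\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\avg}[2]{\big\langle #1\big\rangle_{#2}}

\title{On the stochastic Cahn-Hilliard equation\\ under Dalang's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stochastic Cahn-Hilliard equation with a polynomial nonlinearity of odd degree $p$ and a Lipschitz, possibly unbounded, diffusion coefficient has a unique global function-valued solution when $d\le 6+4/(p-1)$. This covers all degrees up to dimension 6 and the cubic equation up to dimension 8. The space correlation of the noise only has to satisfy Dalang's condition, which is also necessary. The main tool is a nonlinear Calder\'on-Zygmund estimate. In arbitrary dimension the same condition yields a function-valued martingale solution.
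\end{abstract}

\section{Introduction - Evolution equation}

Let $Q$ be either the cube $[0,\pi]^d$ or the closure of a bounded connected open subset of $\bR^d$ with boundary of class $C^{4+\alpha}$, $0<\alpha<1$. Fix $T>0$ and write $Q_t=(0,t)\times Q$. Given a polynomial $R$ of odd degree $p\ge3$ with positive leading coefficient, and finitely many multi-indices $k_i$ with $|k_i|\le3$, we study
\begin{equation}\label{spde}
\partial_tu+\Delta^2u-\Delta R(u)=\sigma(t,x,u)\,\dot F+g(t,x,u)+\sum_iD_x^{k_i}\big(b_i(t,x,u)\big),\qquad u(0)=u_0 .
\end{equation}
On $\partial Q$ we impose either the Neumann conditions $\partial_\nu u=\partial_\nu\Delta u=0$ or the Dirichlet conditions $u=\Delta u=0$. The Gaussian noise $F$ is white in time, and its space correlation is a non-negative measure $f$. The term $g$ is present only in the Dirichlet case; a Lipschitz source is always allowed, as a term $b_i$ with $k_i=0$.

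Let $A=-\Delta$, with the boundary condition $\partial_\nu u=0$ or $u=0$, and let $(e_j)$ be an orthonormal basis of eigenfunctions of $A$ with eigenvalues $\lambda_j$. The semigroup $G_t=e^{-tA^2}$ has a symmetric kernel $G(t,x,y)$. By \cite{EI}, or by reflection for the cube, for $0<t\le T$ and $|k|\le3$,
\begin{equation}\label{green}
|D_y^kG(t,x,y)|\le t^{-\frac{|k|}4}\,\Gamma_t(x-y),\qquad \Gamma_t(x)=C\,t^{-\frac d4}\exp\big(-c\,|x|^{\frac43}t^{-\frac13}\big).
\end{equation}
Set $K\xi(t)=\int_0^tAG_{t-s}\,\xi(s)\,ds$, $\ \cN(u)=R(u)-A^{-1}g(\cdot,\cdot,u)$ and
\begin{align*}
\cL(u)(t,x)={}&\int_0^t\!\!\int_QG(t-s,x,y)\,\sigma(s,y,u(s,y))\,F(ds,dy)\\
&+\sum_i(-1)^{|k_i|}\int_0^t\!\!\int_QD_y^{k_i}G(t-s,x,y)\,b_i(s,y,u(s,y))\,dy\,ds .
\end{align*}
As in \cite{CM}, we understand (\ref{spde}) as the evolution equation
\begin{equation}\label{evol}
u=Gu_0-K\cN(u)+\cL(u).
\end{equation}
A solution is a predictable process which satisfies (\ref{evol}) almost everywhere, the stochastic integral being defined by localization. The analogue for $\Delta^2$ of the condition of R.~Dalang \cite{D} is
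\begin{equation}\tag{D}
\int_{|v|\le1}\kappa_d(v)\,f(dv)<\infty,\qquad
\kappa_d(v)=\begin{cases}1&\text{if }d\le3,\\ \ln(2/|v|)&\text{if }d=4,\\ |v|^{4-d}&\text{if }d\ge5.\end{cases}
\end{equation}
To obtain continuous trajectories we use the stronger condition
\begin{equation}\tag{D$'$}
\int_{|v|\le1}|v|^{4-d-\e}\,f(dv)<\infty\quad\text{for some }\e\in(0,1).
\end{equation}
Both hold for the space-time white noise if $d\le3$, and for $f(dv)=|v|^{-a}dv$ if $0<a<4\wedge d$.
\smallskip

Function-valued solutions were constructed by G.~Da Prato and A.~Debussche \cite{DPD} for additive noise. C.~Cardon-Weber \cite{CW} treated the space-time white noise with $d\le3$, $p=3$ and $\sigma$ bounded. C.~Cardon-Weber and A.~Millet \cite[Theorem 3.3]{CM} stated global existence and uniqueness for $d=4,5$, $p=3$ and $\sigma$ bounded, under (D$'$) and a monotonicity assumption on $f$. For the white noise, D.~Antonopoulou, G.~Karali and A.~Millet \cite{AKM} allowed $\sigma$ to grow like a small power of $u$, and J.~Cui and J.~Hong \cite{CH} reached every power less than one when $d=1$.

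Linear growth is known for smoother noises. L.~Scarpa \cite{Sc} treated general potentials for $d=2,3$ by variational methods. Recently S.~Bau, G.~Chiusole, S.~Geiss, K.~Klioba and T.~Werner \cite{B} proved global well-posedness for $p=3$ and $d\le4$ with a spatially regular trace-class noise. They also allow transport noise and critical initial data, which we do not consider. Dimension 4 is the one in which the free energy of the cubic equation is critical.
\smallskip

Our main result, Theorem \ref{main}, gives a unique global solution for every globally Lipschitz $\sigma$, under (D) alone, provided that
\begin{equation}\label{dim}
d\le d_p:=6+\frac4{p-1}.
\end{equation}
Thus $p$ is arbitrary if $d\le6$, while $p\le5$ if $d=7$ and $p=3$ if $d=8$. Condition (D) cannot be weakened. Under (D$'$) the trajectories are continuous in $L^q(Q)$ (Theorem \ref{reg}). Linear growth of $\sigma$ appears to be new even for the white noise in dimensions 2 and 3. When (\ref{dim}) fails, we still obtain a martingale solution under (D) (Theorem \ref{mart}). In that range we prove uniqueness only for additive perturbations, and we do not know whether singularities can form.

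These results rest on a deterministic estimate: if $u+K(u^p)=z$, then $\|u\|_{L^m}\le C(1+\|z\|_{L^m})$ for all large $m$. It uses no derivative of $z$, which is why (D) suffices. It is linear in $z$, which is why $\sigma$ may grow linearly. Where $|u|$ has size $\lambda$, the equation is close to the porous medium equation at scales larger than $\lambda^{-(p-1)/2}$. At smaller scales we use energy estimates for $\partial_tu$.

Several ideas are borrowed. The monotonicity in $H^{-1}$ and the resulting bound on $\partial_tu$ are classical; weighted versions in dimension 3 appear in \cite{EKZ,PZ}. Obtaining $L^m$ bounds by comparison is due to L.~Caffarelli and I.~Peral \cite{CP}. Our covering argument follows E.~Acerbi and G.~Mingione \cite{AM}; see \cite{GS} for intrinsic cylinders in the porous medium setting. The iteration from large to small scales is in the spirit of M.~Avellaneda and F.-H.~Lin \cite{AL}.
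\smallskip

Section 2 deals with the stochastic integrals and Section 3 with the deterministic estimate. Solutions are constructed in Section 4, and their trajectories are studied in Section 5. We write $\|\cdot\|_q$ for the norm of $L^q(Q)$, and $C,c$ for positive constants whose values may vary. Throughout,
\[
\ell=p+1,\qquad m_c=\tfrac12(d+4)(p-1)>\ell .
\]

\section{Stochastic integrals under Dalang's condition}

Let $f$ be a finite, symmetric, non-negative measure on $\bR^d$ such that
\[
\langle\varphi_1,\varphi_2\rangle_{\mathcal H}=\int f(dv)\int\varphi_1(y)\,\varphi_2(y+v)\,dy
\]
is non-negative definite on $L^2(Q)$, functions being extended by zero. Only the restriction of $f$ to $Q-Q$ matters. The noise $F$ is the Gaussian martingale measure \cite{W} with covariance $\int\langle\varphi_1(t),\varphi_2(t)\rangle_{\mathcal H}\,dt$, relative to a filtration satisfying the usual conditions. The white noise corresponds to $f=\delta_0$. Set
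\[
\psi(t)=\int(\Gamma_t*\Gamma_t)(v)\,f(dv)\le C\,t^{-\frac d4}\int\exp\big(-c\,|v|^{\frac43}t^{-\frac13}\big)\,f(dv).
\]
Integrating in $t$ first, we see that (D) implies $\psi\in L^1(0,T)$, and that (D$'$) implies $t^{-\e/4}\psi(t)\in L^1(0,T)$.

\begin{lem}\label{sto}
Let $2\le q\le r<\infty$, and let $w$ be a Borel function such that $I=\int_0^Tw^2\psi\,dt<\infty$. For every predictable $\Phi$,
\[
E\Big\|\int_0^t\!\!\int_Qw(t-s)G(t-s,\cdot,y)\Phi(s,y)F(ds,dy)\Big\|_q^r\le C I^{\frac r2-1}\!\int_0^t(w^2\psi)(t-s)\,E\|\Phi(s)\|_q^r\,ds .
\]
\end{lem}
\bpr By (\ref{green}),
\[
\|G(t,x,\cdot)\Phi\|_{\mathcal H}^2\le\int f(dv)\int\Gamma_t(y)\Gamma_t(y+v)\,|\Phi(x+y)|\,|\Phi(x+y+v)|\,dy .
\]
By the Minkowski and H\"older inequalities, the $L^{q/2}(dx)$ norm of the right side is at most $\psi(t)\|\Phi\|_q^2$. Burkholder's inequality in $L^q$ \cite{NVW} therefore bounds the expectation by $C\,E\big(\int_0^t(w^2\psi)(t-s)\|\Phi(s)\|_q^2\,ds\big)^{r/2}$. Jensen's inequality concludes. \epr

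The next lemma is a variant of \cite[Lemma 2.1 (ii)]{CM} which needs no lower bound on $G$.

\begin{lem}\label{nec}
Let $Z_j(t)=\int_0^t\int_Qe^{-\lambda_j^2(t-s)}e_j(y)\,F(ds,dy)$. If $\sum_j\int_0^TZ_j^2\,dt<\infty$ almost surely, then (D) holds.
\end{lem}
\bpr By Fernique's theorem the sum has finite expectation, so $\sum_j(1+\lambda_j)^{-2}\|e_j\|_{\mathcal H}^2<\infty$. If $P_t\ge0$ is the kernel of $e^{-tA}$, this series equals
\[
\int_0^\infty te^{-t}\int f(dv)\int P_t(y,y+v)\,dy\,dt .
\]
There are $t_0>0$ and a ball inside $Q$ on which $P_t(y,y+v)\ge ct^{-d/2}$ whenever $|v|^2\le t\le t_0$. Since $\int_{|v|^2}^{t_0}t^{1-d/2}dt\ge c\,\kappa_d(v)$ for small $|v|$, (D) follows. \epr

\section{Estimates for the deterministic equation}

This section is devoted to the following result.

\begin{Th}\label{CZ}
Let $d\le d_p$ and $m>m_c$. For all $z\in L^m(Q_T)$ and $h\in L^{m/p}(Q_T)$, the equation
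\begin{equation}\label{ham}
u+K(u^p+h)=z
\end{equation}
has a unique solution in $L^m(Q_T)$. There is $C=C(Q,p,m,T)$ such that for $t\le T$,
\begin{equation}\label{CZest}
\|u\|_{L^m(Q_t)}\le C\Big(1+\|z\|_{L^m(Q_t)}+\|h\|_{L^{m/p}(Q_t)}^{1/p}\Big).
\end{equation}
\end{Th}

If $Q$ is the cube, we extend all functions by even (Neumann) or odd (Dirichlet) reflection. Since $p$ is odd, this gives the same equation on a flat torus, where uniqueness preserves the symmetry. So in this section $Q$ is a smooth domain or a torus.

We use two properties of $K$. First, (\ref{green}) and Young's inequality in space-time give
\begin{equation}\label{young}
\|K\xi\|_{L^m(Q_t)}\le C\,t^\gamma\,\|\xi\|_{L^{m/p}(Q_t)},\qquad\gamma=\tfrac12\big(1-\tfrac{m_c}m\big)>0 .
\end{equation}
Second, let $\|v\|_{-1}=\|A^{-1/2}v\|_2$ for $v$ orthogonal to $\ker A$. If $\xi\in L^{\ell/p}(Q_T)$ and $v=K\xi\in L^\ell(Q_T)$, then
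\begin{equation}\label{pos}
\frac12\|v(t)\|_{-1}^2+\int_0^t\|\nabla v\|_2^2\,ds\le\int_0^t\!\!\int_Q\xi\,v .
\end{equation}
Indeed $\partial_tv+A^2v=A\xi$. Testing with $A^{-1}v$ gives equality once $\xi$ is replaced by $e^{-\delta A}\xi$, and we then let $\delta\to0$.

\subsection{Intrinsic cylinders}

Let $\mathcal X=(-\infty,T]\times Q$. For $\lambda\ge1$, $r>0$ and $X=(t_0,x_0)\in\mathcal X$, set $\theta_\lambda(r)=\min(r^4,r^2\lambda^{1-p})$ and
\[
\cC_r^\lambda(X)=\{(t,x)\in\mathcal X:\ |x-x_0|<r,\ |t-t_0|<\theta_\lambda(r)\}.
\]
These are the balls for the distance $\max\big(|x-x_0|,|t-t_0|^{1/4},(\lambda^{p-1}|t-t_0|)^{1/2}\big)$. They decrease as $\lambda$ increases. Their measure is comparable to $(r\wedge1)^d\theta_\lambda(r)$, so they are doubling uniformly in $\lambda$. We write $\avg{\Phi}{\cC}$ for the mean of $\Phi$ on $\cC$. For $\Phi\ge0$, $r'\le r$ and $\lambda'\ge\lambda$,
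\begin{equation}\label{cover}
\avg{\Phi}{\cC_r^\lambda(X)}\le C\sup_{X'\in\cC_r^\lambda(X)}\avg{\Phi}{\cC_{r'}^{\lambda'}(X')} .
\end{equation}
To see this, cover $\cC_r^\lambda(X)$ by the small balls centred at a maximal $r'$-separated subset. The balls of half the radius are disjoint and lie in $\cC_{2r}^\lambda(X)$.

Let $\Lambda\ge1$. We write $u\in\cS_\Lambda(\lambda,r,X)$ if
\[
\partial_tu+\Delta^2u=\Delta u^p\ \text{ in }\cC_{2r}^\lambda(X),\qquad\avg{u^\ell}{\cC_{2r}^\lambda(X)}\le\Lambda\lambda^\ell ,
\]
and $u$ satisfies the boundary conditions on the part of $\partial Q$ met by this cylinder. Here $u$ and $\partial_tu$ are required to be $C^1$ in $t$ and $C^4$ in $x$, up to $\partial Q$.

\begin{pro}\label{local}
Let $d\le d_p$, $\Lambda\ge1$ and $2\le n<\infty$. There is $C=C(Q,p,\Lambda,n)$ such that, for all $\lambda\ge1$, $r>0$ and $u\in\cS_\Lambda(\lambda,r,X)$,
\begin{equation}\label{higher}
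\avg{|u|^n}{\cC_r^\lambda(X)}\le C\lambda^n .
\end{equation}
\end{pro}

The proof depends on the size of
\[
\beta=r^2\lambda^{p-1}.
\]
The function $U(t,x)=\lambda^{-1}u(t_0+r^4t,x_0+rx)$ satisfies, in a cylinder over $B_2\cap\cO$ with $\cO=(Q-x_0)/r$,
\begin{equation}\label{U}
\partial_tU=\Delta\mu,\qquad\mu=-\Delta U+\beta U^p .
\end{equation}
The functions $U$, $\mu$, $\partial_tU$ and $\partial_t\mu$ all satisfy the boundary condition of $A$.

Fix $r_0=r_0(Q)\le1$ small, and let $r\le r_0$. Then $\partial\cO\cap B_3$ is empty or nearly flat, so the Sobolev, Poincar\'e, trace and elliptic inequalities below hold with uniform constants.

A \emph{cut-off} between two concentric cylinders is a function $0\le\eta\le1$, equal to 1 on the smaller and supported in the larger, with uniformly bounded $C^3$ norm and $\partial_\nu\eta=0$ on $\partial\cO$. To obtain one, take an ordinary cut-off $\eta_0$ and, in a thin layer along $\partial\cO$, interpolate between $\eta_0$ and its composition with the nearest point projection on $\partial\cO$.

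If $v$ satisfies the boundary condition of $A$, then for $j\ge4$ and $\delta\in(0,1)$,
\begin{align}
\int\eta^j|\nabla v|^2&\le\delta\int\eta^{j+2}|\Delta v|^2+C_\delta\int\eta^{j-2}v^2,\label{I1}\\
\int\eta^j|\nabla^2v|^2&\le C\int\eta^j|\Delta v|^2+C\int\eta^{j-2}|\nabla v|^2.\label{I2}
\end{align}
Both follow by integration by parts. In (\ref{I2}) the boundary integrand is at most $C\eta^j|\nabla v|^2$ \cite[\S3.1]{Gr}, and it is absorbed by the trace inequality. Note also that
\begin{equation}\label{bdry}
\nabla\eta\cdot\nabla v=0\ \text{ on }\partial\cO\ \text{ in the Dirichlet case.}
\end{equation}

\subsection{Small scales}

\begin{lem}\label{small}
Let $d\le d_p$. Then (\ref{higher}) holds for $r\le r_0$ and $\beta\le\beta_0$, with a constant which also depends on $\beta_0$.
\end{lem}
\bpr Each step below takes place on a slightly smaller cylinder than the previous one, with a new cut-off $\eta$. We write $S$ for the spatial section of a cylinder which contains the support of $\eta$ and on which the previous bounds hold. A statement such as $\mu\in L^2H^1$ means that this norm (time first, then space) is bounded on the current cylinder in terms of $Q,p,\Lambda,\beta_0$. Set $N=10\ell$ and $\phi=\eta^N$.

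For $j=1,2,3$, let $s_j=2d_p/(d_p-2j)$. Since $d\le d_p$, we have $H^j\subset L^{s_j}$ locally. The definition of $d_p$ gives
\begin{equation}\label{expo}
\frac{p\,s_1}{p-1}=\frac{d_p}2,\qquad\frac{p\,s_3}{p-1}=\frac{p\,d_p}2,\qquad s_2\ge\frac{d_p}2 .
\end{equation}

\emph{Step 1: the $L^2$ estimate.} Multiply (\ref{U}) by $\phi U$. The nonlinear term contributes
\[
\beta\int U^p\Delta(\phi U)=-\beta p\int\phi\,U^{p-1}|\nabla U|^2+\frac{\beta p}{\ell}\int U^\ell\Delta\phi .
\]
Using (\ref{I1}) for the linear term, we get
\begin{equation}\label{L2}
\frac d{dt}\int\phi U^2+\int\phi|\Delta U|^2\le C\int_S\big((1+|\partial_t\phi|)U^2+\beta U^\ell\big).
\end{equation}
Hence $U\in L^\infty L^2\cap L^2H^2$.
\smallskip

\emph{Step 2: the free energy.} Let $e=\frac12|\nabla U|^2+\frac\beta\ell U^\ell$ and $\mathcal E=\int\phi e$. Integrating by parts and using (\ref{bdry}),
\[
\mathcal E'+\int\phi|\nabla\mu|^2=\int e\,\partial_t\phi+\frac12\int\mu^2\Delta\phi+\int\nabla\mu\cdot\nabla(\nabla\phi\cdot\nabla U).
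\]
The last term is at most $\frac14\int\phi|\nabla\mu|^2+C\|U\|_{H^2(S)}^2$.

For the middle term, let $\vartheta=d_p/(d_p+2)$, so that $5(1-\vartheta)\ge1$. H\"older's inequality gives
\[
\|\eta^{N/2-1}\mu\|_2\le\|\eta^{N/2}\mu\|_{s_1}^\vartheta\,\|\eta^{N/2-5}\mu\|_1^{1-\vartheta}.
\]
By the Sobolev and Young inequalities,
\[
\int\eta^{N-2}\mu^2\le\delta\int\phi|\nabla\mu|^2+C_\delta\|\eta^{N/2-5}\mu\|_1^2 .
\]
Since $\eta^{N-10}U^{p-1}\le1+\phi U^\ell$, Schwarz's inequality yields
\[
\|\eta^{N/2-5}\mu\|_1^2\le C\int_S|\Delta U|^2+C(1+\mathcal E)\int_SU^\ell .
\]
Thus $\mathcal E'+\frac12\int\phi|\nabla\mu|^2\le\omega(t)(1+\mathcal E)$, where $\omega\in L^1$ by Step 1. Gronwall's lemma gives $e\in L^\infty L^1$ and $\mu\in L^2H^1$.
\smallskip

\emph{Step 3: the potential $a=p\beta U^{p-1}\ge0$.} The function $V=\beta^{1/(p-1)}U$ satisfies $-\Delta V+V^p=\beta^{1/(p-1)}\mu$. For $2\le s\le s_3$, multiply this by $\phi V|V|^{p(s-1)-1}$ and drop the non-negative gradient term:
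\[
\int\phi|V|^{ps}\le C\int\phi|\mu||V|^{p(s-1)}+C\int\eta^{N-2}|V|^{ps-p+1}.
\]
As $N\ge2ps/(p-1)$, Young's inequality gives $\int\phi|V|^{ps}\le C(1+\int\phi|\mu|^s)$. Since $a=pV^{p-1}$, at each time and on the smaller ball,
\begin{equation}\label{pot}
\|a\|_{ps/(p-1)}^{p/(p-1)}\le C\big(1+\|\mu\|_{L^s(S)}\big).
\end{equation}
With $s=s_1$, Step 2 and (\ref{expo}) give $a\in L^{2p/(p-1)}L^{d_p/2}$.
\smallskip

\emph{Step 4: $\partial_tU$ in $H^{-1}$.} Let $w=\partial_tU=\Delta\mu$, so that $\partial_t\mu=-\Delta w+aw$. Set
\[
Y=\int\phi|\nabla\mu|^2,\quad Y_1=\int\eta^{N-4}|\nabla\mu|^2,\quad Y_2=\int\eta^{N-2}|\nabla^2\mu|^2,\quad Y_3=\int\phi|\nabla w|^2 .
\]
We have $\int\phi\nabla\mu\cdot\nabla\partial_t\mu=-\int\partial_t\mu\,(\phi w+\nabla\phi\cdot\nabla\mu)$. Integrating by parts once more, with (\ref{bdry}),
\begin{align*}
\frac{Y'}2+Y_3+\int\phi aw^2={}&\frac12\int\partial_t\phi\,|\nabla\mu|^2-\int aw\,\nabla\phi\cdot\nabla\mu\\
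&-\int\nabla w\cdot\big(w\nabla\phi+\nabla(\nabla\phi\cdot\nabla\mu)\big).
\end{align*}
Let $\bar a=1+\|a\|_{L^{d_p/2}(S)}$. By the Young, H\"older and Sobolev inequalities,
\[
Y'+Y_3\le C(Y_1+Y_2)+C\int\eta^{N-2}a|\nabla\mu|^2\le C\,\bar a\,(Y_1+Y_2).
\]
Moreover,
\[
\int\eta^{N-2}w^2=-\int\nabla\mu\cdot\nabla(\eta^{N-2}w)\le\sqrt{Y_1Y_3}+C\sqrt{Y_1Y_2},
\]
so (\ref{I2}) gives $Y_2\le C(Y_1+\sqrt{Y_1Y_3})$. Therefore
\[
Y'+\tfrac12Y_3\le C\,\bar a^2\,Y_1\le C\,\bar a^2\,\|\nabla\mu\|_{L^2(S)}^{8/N}\,(1+Y).
\]
The coefficient of $1+Y$ is integrable in time, by Steps 2 and 3 and because $\frac{p-1}p+\frac4N\le1$. Hence $\nabla\mu\in L^\infty L^2$ and $w\in L^2H^1$.

For a smooth $\zeta$ of integral 1 supported in an interior ball, $|\int\zeta\mu|\le C\int_S(|U|+\beta|U|^p)$ is bounded in time. Poincar\'e's inequality then gives $\mu\in L^\infty H^1$. Since $\Delta\mu=w$, elliptic regularity gives $\mu\in L^2H^3$. Now (\ref{pot}) with $s=s_3$ shows that $a\in L^{2p/(p-1)}L^{pd_p/2}$.
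\smallskip

\emph{Step 5: $\partial_tU$ in $L^2$.} Multiply $\partial_tw=\Delta(-\Delta w+aw)$ by $\phi w$, and set $v=\eta^{N/2}w$. Using (\ref{I2}) we obtain
\[
\frac d{dt}\|v\|_2^2+c\|v\|_{H^2}^2\le C\|av\|_2^2+C\|w\|_{H^1(S)}^2 .
\]
Since $\frac12=\frac2{pd_p}+\frac{p-1}{2p}+\frac1{ps_2}$, we have
\[
\|av\|_2^2\le\|a\|_{L^{pd_p/2}(S)}^2\|v\|_2^{2-2/p}\|v\|_{s_2}^{2/p}\le\delta\|v\|_{H^2}^2+C_\delta\|a\|_{L^{pd_p/2}(S)}^{2p/(p-1)}\|v\|_2^2 .
\]
Gronwall's lemma and Step 4 give $w\in L^\infty L^2$. Hence $\mu\in L^\infty H^2$, and $\mu\in L^\infty L^{d_p/2}$ by (\ref{expo}).
\smallskip

\emph{Step 6.} At a fixed time, multiply $-\Delta U+\beta U^p=\mu$ by $\eta^2|U|^{k-2}U$ with $k\ge2$, and drop the term containing $\beta$. For $v=\eta|U|^{k/2}$ this gives
\[
\|v\|_{s_1}^2\le C_k\int_S|U|^k+C_k\|\mu\|_{L^{d_p/2}(S)}\|v\|_{s_1}^{2-2/k}.
\]
So $U\in L^\infty L^k$ implies $U\in L^\infty L^{ks_1/2}$ on a smaller cylinder. Starting from $k=2$, finitely many iterations give $U\in L^\infty L^n$. \epr

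\subsection{Large scales}

For large $\beta$, the solution is close to a bounded solution of a second order equation.

\begin{lem}\label{pme}
Let $r\le r_0$, $\beta\ge1$ and $u\in\cS_\Lambda(\lambda,r,X)$. There are $C_0=C_0(Q,p,\Lambda)$ and a function $v$ on $\cC_{3r/2}^\lambda(X)$ such that
\[
|v|\le C_0\lambda,\qquad\avg{|u-v|^\ell}{\cC_{3r/2}^\lambda(X)}\le C_0\,\beta^{-1/2}\lambda^\ell .
\]
\end{lem}
\bpr Let $\kappa=1/\beta$ and multiply the time variable in (\ref{U}) by $\beta$. For $1\le\rho\le2$, the cylinder $\cC_{\rho r}^\lambda(X)$ becomes a cylinder $\cC_\rho$ of radius $\rho$ starting at time $-\rho^2$. The equation becomes
\[
\partial_tU=\Delta\big(\varphi(U)+h_0\big),\qquad\varphi(s)=s^p+\kappa s,\qquad h_0=-\kappa(\Delta U+U).
\]
In these variables (\ref{L2}) gives $\kappa\iint_{\cC_{15/8}}|\Delta U|^2\le C$. Let $\chi$ be a cut-off between $\cC_{7/4}$ and $\cC_{15/8}$, and set $W=\chi U$ and $h=\chi h_0$. Then $\|h\|_{L^2}\le C\kappa^{1/2}$.

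The function $\varphi(W)+h$ satisfies the boundary condition of $A$. The function $\zeta=\partial_tW-\Delta(\varphi(W)+h)$ is bounded and vanishes on $\cC_{7/4}$. Since $\varphi'\ge\kappa>0$, the problem
\[
\partial_tV-\Delta\varphi(V)=\zeta\ \text{ in }\cO,\qquad V(-4)=0,
\]
with the boundary condition of $A$, has a bounded weak solution in $L^2H^1$ \cite[Chapter V]{LSU}.

The difference $y=V-W$ satisfies $\partial_ty+A(\varphi(V)-\varphi(W)-h)=0$ and $y(-4)=0$. Testing with $A^{-1}y$ gives
\[
2^{1-p}\iint y^\ell\le\iint\big(\varphi(V)-\varphi(W)\big)y\le\iint hy .
\]
Hence $\|y\|_{L^\ell}^p\le C\|h\|_{L^{\ell/p}}\le C\kappa^{1/2}$. In particular $\iint y^\ell\le C\kappa^{1/2}$ and $\iint V^\ell\le C$.

It remains to bound $V$, which solves $\partial_tV=\Delta\varphi(V)$ in $\cC_{7/4}$. We use Moser's iteration. Let $\vartheta=2/\max(d,3)$, $k_j=2(1+\vartheta)^j$ and $\rho_j=\frac32+2^{-j-2}$, and set
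\[
I_j=\iint_{\cC_{\rho_j}}(1+|V|)^{k_j+p-1}.
\]
Let $\eta$ be an ordinary cut-off between $\cC_{\rho_{j+1}}$ and $\cC_{\rho_j}$, and test with $\eta^2|V|^{k_j-2}V$. Since $pV^{p-1}\le\varphi'(V)\le pV^{p-1}+1$, we get, uniformly in $\kappa$,
\[
\sup_t\int\eta^2|V|^{k_j}+\iint\big|\nabla\big(\eta|V|^{(k_j+p-1)/2}\big)\big|^2\le C^{j+1}I_j .
\]
The H\"older and Sobolev inequalities give $I_{j+1}\le C^{j+1}I_j^{1+\vartheta}$. Thus $\sup_{\cC_{3/2}}|V|\le CI_0^{1/2}\le C$, because $k_0+p-1=\ell$. Scaling $V$ back defines $v$. \epr

\noindent\emph{Proof of Proposition \ref{local}:}

\emph{Case 1: $r\le r_0$.} By Lemma \ref{small} we may assume $\beta\ge1$. We first show that for all $n$ and $\delta>0$,
\begin{equation}\label{loss}
\avg{|u|^n}{\cC_r^\lambda(X)}\le C_{n,\delta}\,\beta^\delta\lambda^n .
\end{equation}
Let $M_0=C_0+1$ and $0<\rho\le\min(\frac14,M_0^{1-p})$. If $X'\in\cC_r^\lambda(X)$, the cylinder $\cC'=\cC_{2\rho r}^{M_0\lambda}(X')$ lies in $\cC_{3r/2}^\lambda(X)$ and occupies at least a fraction $c(\rho)$ of it. By Lemma \ref{pme}, there is $\beta_0(\rho)\ge1$ such that for $\beta\ge\beta_0(\rho)$,
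\[
\avg{u^\ell}{\cC'}^{1/\ell}\le C_0\lambda+C(\rho)\beta^{-1/(2\ell)}\lambda\le M_0\lambda .
\]
Thus $u\in\cS_\Lambda(M_0\lambda,\rho r,X')$, and $\beta$ has been multiplied by $\rho^2M_0^{p-1}\le\rho$.

Repeat this with the centre $X'$ until the parameter is less than $\beta_0(\rho)$. The number $j$ of steps does not depend on $X'$ and satisfies $j\le1+\ln\beta/\ln(1/\rho)$. Lemma \ref{small} and (\ref{cover}) now bound the left side of (\ref{loss}) by $C(\rho,n)(M_0^j\lambda)^n$. Choosing $\rho$ with $n\ln M_0\le\delta\ln(1/\rho)$ proves (\ref{loss}).

To remove the loss, take $v$ from Lemma \ref{pme} and apply (\ref{loss}) with the exponent $2n-2$ and $\delta=1/\ell$. With means taken on $\cC_r^\lambda(X)$,
\[
\avg{|u-v|^n}{}\le\avg{|u-v|^2}{}^{1/2}\avg{|u-v|^{2n-2}}{}^{1/2}\le C\beta^{-\frac1{2\ell}}\beta^{\frac1{2\ell}}\lambda^n .
\]
Since $|v|\le C_0\lambda$, (\ref{higher}) follows.
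\smallskip

\emph{Case 2: $r>r_0$.} By (\ref{cover}) and Case 1, it suffices to show that $u\in\cS_{C\Lambda}(\lambda,r_0/2,X')$ for every $X'\in\cC_r^\lambda(X)$. If $r\le\operatorname{diam}Q$, this follows from the doubling property.

Otherwise $u$ solves the equation on the whole of $Q$, during a time interval. With $\theta=\theta_\lambda(r)$, there is $t_1\in(t_0-4\theta,t_0-2\theta)$ such that $\|u(t_1)\|_2\le C\lambda$. Testing with $u$ shows that $\|u(t)\|_2$ is non-increasing. Let $\bar u$ be the projection of $u$ on $\ker A$; it is a constant, and $|\bar u|\le C\lambda$. Testing with $A^{-1}(u-\bar u)$ gives, for $t_1\le t<t'$,
\[
\int_t^{t'}\!\!\int_Qu^\ell\le C\lambda^2+C(t'-t)\lambda^\ell .
\]
The cylinder $\cC_{r_0}^\lambda(X')$ lies after time $t_1$, and its duration is at least $r_0^4\lambda^{1-p}$. So the mean of $u^\ell$ on it is at most $C\lambda^\ell$. \epr

\subsection{The covering argument}

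\noindent\emph{Proof of Theorem \ref{CZ}:} Let $\Xi=|z|+|h|^{1/p}$ and fix $\Theta>0$. By (\ref{young}) and the contraction principle, solutions in $L^m$ are unique. They exist on a time interval whose length depends only on an upper bound for $\|\Xi\|_{L^m}$.

Call $T'\le T$ \emph{admissible} if (\ref{ham}) is solvable on $Q_{T'}$ for all data with $\|\Xi\|_{L^m(Q_{T'})}\le\Theta$. We prove below that (\ref{CZest}) then holds at $t=T'$ for all such data, with $C$ independent of $\Theta$ and $T'$.

This implies the theorem. Indeed, after time $T'$ the equation is again of the form (\ref{ham}), with $z$ replaced by $z-K(1_{(0,T')}(u^p+h))$. By (\ref{young}) and (\ref{CZest}), the norm of this function is bounded in terms of $\Theta$. So $(T'+\delta)\wedge T$ is admissible for some $\delta=\delta(\Theta)>0$, and finitely many steps reach $T$.

To prove the estimate, write $T$ for the admissible time and extend $u,z,h$ by zero for $t\le0$. Let $M,M_1\ge1$ be chosen later, and set $J=u^\ell+M^\ell\,\Xi^\ell$. Fix $\lambda\ge1$.
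\smallskip

\emph{Step 1: choice of the cylinders.} For almost every $X$ with $|u(X)|>\lambda$, the mean of $J$ on $\cC_r^\lambda(X)$ exceeds $\lambda^\ell$ for small $r$. It tends to $0$ as $r\to\infty$, uniformly in $X$. Take the largest $r$ for which it equals $\lambda^\ell$. Vitali's lemma gives disjoint cylinders $\cC_i=\cC_{r_i}^\lambda(X_i)$ whose dilates $5\cC_i=\cC_{5r_i}^\lambda(X_i)$ cover $\{|u|>\lambda\}$ up to a null set, and such that
\begin{equation}\label{stop}
\avg{J}{\cC_i}=\lambda^\ell,\qquad\avg{J}{10\cC_i}\le\lambda^\ell .
\end{equation}

\emph{Step 2: comparison.} Let $u_i\in L^m(Q_T)$ solve (\ref{ham}) with $z$ and $h$ replaced by $0$ on $10\cC_i$. It exists because $T$ is admissible. Set $y=u-u_i$ and $\xi=u^p-u_i^p+h1_{10\cC_i}$. Then $K\xi=z1_{10\cC_i}-y$, so (\ref{pos}) gives
\[
2^{1-p}\iint y^\ell\le\iint(u^p-u_i^p)\,y\le C\iint_{10\cC_i}\big((|u|^p+|y|^p)\,\Xi+\Xi^p|y|+\Xi^\ell\big).
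\]
By the Young and H\"older inequalities and (\ref{stop}),
\begin{equation}\label{comp}
\iint y^\ell\le C\iint_{10\cC_i}\big(|u|^p\,\Xi+\Xi^\ell\big)\le\frac CM\,\lambda^\ell|\cC_i| .
\end{equation}

In $10\cC_i$, the function $u_i$ is a classical solution of the unperturbed equation. This is the usual bootstrap. Near a given point, $u_i$ differs from $-K(\chi u_i^p)$, with $\chi$ a cut-off, by a classical solution of the linear homogeneous problem. Since $m>m_c$, each use of Young's inequality lowers the reciprocal of the integrability exponent by a fixed amount. So $u_i$ is locally bounded, and then so is $\nabla u_i$, by (\ref{green}). The local $L^n$ and Schauder estimates for parabolic boundary problems \cite{So}, applied to $u_i$ and to its difference quotients in time, give the required regularity.

Thus $u_i\in\cS_\Lambda(\lambda,5r_i,X_i)$, with $\Lambda$ independent of $M$ by (\ref{stop}) and (\ref{comp}). Proposition \ref{local} gives
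\begin{equation}\label{ui}
\iint_{5\cC_i}|u_i|^{m+1}\le C\lambda^{m+1}|\cC_i| .
\end{equation}

\emph{Step 3: level sets.} Where $|u|>M_1\lambda$, either $|y|\ge|u|/2$ or $|u_i|\ge|u|/2$. Hence on this set
\[
u^\ell\le Cy^\ell+C(M_1\lambda)^{\ell-m-1}|u_i|^{m+1}.
\]
By (\ref{stop}), $\lambda^\ell|\cC_i|\le2\iint_{\cC_i\cap\{J>\lambda^\ell/2\}}J$. Summing (\ref{comp}) and (\ref{ui}) over $i$, we obtain
\[
\iint_{\{|u|>M_1\lambda\}}u^\ell\le C\big(M^{-1}+M_1^{\ell-m-1}\big)\iint_{\{J>\lambda^\ell/2\}}J .
\]
Multiply by $\lambda^{m-\ell-1}$ and integrate over $\lambda\ge1$:
\[
\iint_{Q_T}|u|^m\le(2M_1)^m|Q_T|+C\Big(\frac{M_1^{m-\ell}}M+\frac1{M_1}\Big)\iint_{Q_T}\big(|u|^m+M^m\,\Xi^m\big),
\]
where $C$ depends only on $Q,p,m$. Choose $M_1$, and then $M$, so that the coefficient of the last integral is at most $\frac12$. Since $u\in L^m(Q_T)$, its contribution can be absorbed, and (\ref{CZest}) follows. \epr

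\section{Existence of solutions}

We make the following assumptions. All coefficients are measurable.
\smallskip

\noindent\textbf{(H.1)} $R$ has odd degree $p\ge3$ and a positive leading coefficient. In the Dirichlet case, $R(0)=0$.
\smallskip

\noindent\textbf{(H.2)} The functions $\sigma(t,x,0)$ and $b_i(t,x,0)$ are bounded. The functions $\sigma$ and $b_i$ are globally Lipschitz in their last variable, uniformly in $(t,x)$.
\smallskip

\noindent\textbf{(H.3)} In the Neumann case, $g=0$. In the Dirichlet case, $g(t,x,0)$ is bounded and
\[
|g(t,x,y)-g(t,x,y')|\le C(1+|y|+|y'|)^{p-2}|y-y'| .
\]

\noindent\textbf{(H.4)} $u_0\in L^q(Q)$ for some finite $q\ge p$ with $q>d(p-1)/2$.
\smallskip

Multiplying $u$ by a constant, we may assume that $R$ is monic.

\subsection{The Lipschitz terms}

Let $\Psi(t)=\psi(t)+t^{-3/4}$, which is integrable under (D).

\begin{lem}\label{lip}
Assume (D) and (H.2). Let $2\le n\le r<\infty$, let $\tau$ be a stopping time, and set $[u]_t=E\int_0^{t\wedge\tau}\|u(s)\|_n^r\,ds$. For predictable $u,v$ and $t\le T$,
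\[
[\cL(u)-\cL(v)]_t\le C\int_0^t\Psi(t-s)\,[u-v]_s\,ds,\qquad[\cL(u)]_t\le C+C\int_0^t\Psi(t-s)\,[u]_s\,ds .
\]
\end{lem}
\bpr Before time $\tau$, the process $\cL(u)$ is unchanged if its integrands are multiplied by $1_{[0,\tau]}$. Apply Lemma \ref{sto} with $w=1$ to the stochastic term. The other terms are convolutions in time with operators of norm at most $Ct^{-3/4}$ on $L^n(Q)$, by (\ref{green}). It remains to integrate in time and use Fubini's theorem. \epr

We shall use Gronwall's lemma in this form: if $k\ge0$ is integrable, and $\varphi\ge0$ is bounded with $\varphi(t)\le a+\int_0^tk(t-s)\varphi(s)\,ds$, then $\varphi\le C_k\,a$. It is proved by multiplying by $e^{-Lt}$ with $L$ large.

\subsection{Cahn-Hilliard equation in dimension $d\le6+4/(p-1)$}

\begin{Th}\label{main}
Assume (H.1)--(H.4) and $d\le6+\frac4{p-1}$. Let $m$ belong to the non-empty interval $\big(m_c,\frac{q(d+4)}d\big)$.

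(i) If (D) holds, equation (\ref{evol}) has a unique solution with trajectories in $L^m(Q_T)$, and
\[
E\,\|u\|_{L^m(Q_T)}^m\le C\big(1+\|u_0\|_q^m\big).
\]

(ii) Conversely, let $\sigma\equiv1$. If a process with trajectories in $L^m(Q_T)$ satisfies (\ref{evol}) tested against every $e_j$, then (D) holds.
\end{Th}

\begin{rk}
{\rm For $p=3$, (H.4) is the condition $q>d$ of \cite{CM} when $d\ge3$. Theorem 3.3 of that paper also allows a quadratic $g$ under the Neumann conditions. This has to be excluded: for $\sigma=b_i=0$, $g(u)=u^2$ and $u_0=1$, the solution is $1/(1-t)$. We do not use the proof given there. Its interpolation step passes from $L^\infty L^2\cap L^2H^2$ to $L^aL^r$ for all large $a$, whereas this embedding requires $4/a+d/r\ge d/2$.}
\end{rk}

\noindent\emph{Proof of Theorem \ref{main}:} For $m\ge q$, (\ref{green}) gives $\|G_tu_0\|_m\le Ct^{-\frac d4(\frac1q-\frac1m)}\|u_0\|_q$. Hence $\|Gu_0\|_{L^m(Q_T)}\le C\|u_0\|_q$ for every $m<q(d+4)/d$. In the Dirichlet case $A^{-1}$ is bounded on each $L^n(Q)$. So, with norms taken on any $Q_t$,
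\begin{align}
\|\cN(u)-\cN(v)\|_{L^{m/p}}&\le C(1+\|u\|_{L^m}+\|v\|_{L^m})^{p-1}\|u-v\|_{L^m},\label{N1}\\
\|\cN(u)-u^p\|_{L^{m/p}}&\le C(1+\|u\|_{L^m})^{p-1}.\label{N2}
\end{align}

(i) We truncate as in \cite{dBD}. Let $\chi_n:[0,\infty)\to[0,1]$ be 1-Lipschitz, equal to 1 on $[0,n]$ and to 0 on $[n+1,\infty)$. Set
\[
\chi_u(t)=\chi_n\big(\|u\|_{L^m(Q_t)}\big),\qquad\cN_n(u)=\chi_u\,\cN(u).
\]
The map $\cN_n$ is bounded and globally Lipschitz from $L^m(Q_t)$ to $L^{m/p}(Q_t)$. To see this, suppose that the norm of $u$ reaches $n+1$ no later than that of $v$, and write
\[
\cN_n(u)-\cN_n(v)=\chi_u\big(\cN(u)-\cN(v)\big)+(\chi_u-\chi_v)\,\cN(v).
\]
The first term vanishes once either norm exceeds $n+1$, and the second once that of $v$ does. So (\ref{N1}) applies.

Consider the map $u\mapsto Gu_0-K\cN_n(u)+\cL(u)$ on predictable processes in $L^m(\Omega\times Q_{t+\delta})$ which are prescribed on $Q_t$. By (\ref{young}) and Lemma \ref{lip}, its Lipschitz constant is at most $C_n\delta^\gamma+C(\int_0^\delta\Psi)^{1/m}$. This is less than 1 for small $\delta$, uniformly in $t$. Hence the truncated equation has a solution $u_n\in L^m(\Omega\times Q_T)$.

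The same estimates, applied up to a stopping time, show that two solutions of (\ref{evol}) agree as long as both norms are at most $n$. This proves uniqueness. It also shows that the processes $u_n$ are consistent up to the increasing stopping times
\[
\tau_n=\inf\{t:\|u_n\|_{L^m(Q_t)}\ge n\}\wedge T .
\]

Before time $\tau_n$, each trajectory of $u_n$ solves (\ref{ham}) with $z=Gu_0+\cL(u_n)$ and $h=\cN(u_n)-u_n^p$. By Theorem \ref{CZ} and (\ref{N2}), for $t\le\tau_n$,
\[
\|u_n\|_{L^m(Q_t)}\le C\Big(1+\|u_0\|_q+\|\cL(u_n)\|_{L^m(Q_t)}+\|u_n\|_{L^m(Q_t)}^{1-1/p}\Big).
\]
The last term is absorbed by Young's inequality. Let $\varphi_n(t)=E\|u_n\|_{L^m(Q_{t\wedge\tau_n})}^m\le n^m$. Lemma \ref{lip}, with both exponents equal to $m$, gives
\[
\varphi_n(t)\le C(1+\|u_0\|_q^m)+C\int_0^t\Psi(t-s)\,\varphi_n(s)\,ds ,
\]
with $C$ independent of $n$. Thus $\varphi_n(T)\le C(1+\|u_0\|_q^m)$, and $P(\tau_n<T)\le n^{-m}\varphi_n(T)\to0$. The process equal to $u_n$ on $[0,\tau_n]$ solves (\ref{evol}) on $[0,T]$. Monotone convergence gives the moment bound.
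\smallskip

(ii) By (\ref{young}) and (\ref{N1}), all terms of (\ref{evol}) other than the stochastic integral belong to $L^2(Q_T)$ almost surely. So the processes $Z_j$ are the coefficients of an element of $L^2(Q_T)$, and Lemma \ref{nec} applies. \epr

\begin{rk}
{\rm The restriction $d\le d_p$ is used only in Lemma \ref{small}, which concerns classical solutions of $\partial_tu+\Delta^2u=\Delta u^p$. Theorems \ref{CZ}, \ref{main} and \ref{reg} hold for every pair $(d,p)$ for which the conclusion of that lemma is true.}
\end{rk}

\subsection{Martingale solutions in arbitrary dimension}

\begin{Th}\label{mart}
Let $d\ge1$ be arbitrary. Assume (H.1), (H.2), (D), $g=0$ and $u_0\in L^\ell(Q)$. Then, on some filtered probability space carrying a noise with the law of $F$, equation (\ref{evol}) has a solution in $L^\ell(\Omega\times Q_T)$. If $\sigma$ and the $b_i$ do not depend on $u$, the solution exists on the given space and is unique among processes with trajectories in $L^\ell(Q_T)$.
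\end{Th}
\bpr \emph{Step 1.} We show that for $z\in L^\ell(Q_T)$ the equation $u+KR(u)=z$ has a unique solution $u=\mathcal Uz$ in $L^\ell(Q_T)$. By (H.1),
\[
(R(y)-R(y'))(y-y')\ge c|y-y'|^\ell-C|y-y'|^2,
\]
and we also have $\|v\|_2^2\le\|v\|_{-1}\|\nabla v\|_2$. So, for the scalar product associated with $\|\cdot\|_{-1}$, the hemicontinuous operator $v\mapsto A^2v+AR(v+z)$ is monotone and coercive on $D(A^{1/2})\cap L^\ell\cap(\ker A)^\perp$, up to a multiple of the identity. The Galerkin-Minty method \cite[Chapter 2, \S1]{Li} then gives a solution $v=u-z$ of $\partial_tv+A^2v+AR(v+z)=0$, $v(0)=0$.

Let $u,u'$ be solutions with data $z,z'$, and apply (\ref{pos}) to $\xi=R(u)-R(u')$. The two inequalities above and Gronwall's lemma give, with norms in $L^\ell(Q_t)$,
\[
\|u-u'\|^\ell\le C(1+\|u\|+\|u'\|)^p\,\|z-z'\|+C\|z-z'\|^2 .
\]
Taking $u'=z'=0$ yields $\|u\|\le C(1+\|z\|)$. Thus $\mathcal U$ is well defined, continuous and non-anticipating, and it has linear growth. This proves the last assertion of the theorem.
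\smallskip

\emph{Step 2.} Define, successively on intervals of length $1/n$,
\[
z_n=Gu_0+\zeta_n,\qquad\zeta_n=\cL\big(u_n(\cdot-1/n)\big),\qquad u_n=\mathcal Uz_n,
\]
with $u_n=\zeta_n=0$ at negative times. By Step 1, Lemma \ref{lip} and Gronwall's lemma, these processes are bounded in $L^\ell(\Omega\times Q_T)$.

We claim that $(\zeta_n)$ is tight in $L^\ell(Q_T)$. By Lemma \ref{sto} with $w=1_{[0,\delta]}$ and (\ref{green}), the difference $\zeta_n-G_\delta\zeta_n(\cdot-\delta)$ tends to 0 in $L^\ell(\Omega\times Q_T)$ as $\delta\to0$, uniformly in $n$. The operator $G_\delta$ is the limit of its finite spectral sums, in the operator norm of $L^\ell(Q)$. Each $\int_Q\zeta_ne_j$ is an It\^o process whose coefficients are bounded in $L^\ell(\Omega\times(0,T))$, so these processes are tight in $C([0,T])$ by Aldous' criterion. The claim follows.

Represent $F$ by a sequence $W$ of independent Brownian motions. By Skorokhod's theorem, along a subsequence, copies of $(z_n,W)$ converge almost surely to some $(z,W)$. By Step 1, both $u_n$ and $u_n(\cdot-1/n)$ converge to $u=\mathcal Uz$ in $L^\ell(Q_T)$. The independence of the increments of $W$ from the past of $(z_n,W)$ is preserved in the limit. In the equation tested against $e_j$, the stochastic integrands converge in probability in $L^2(0,T;\mathcal H)$, hence so do the stochastic integrals \cite[Lemma 2.1]{DGT}. Therefore $z=Gu_0+\cL(u)$, which is (\ref{evol}). Fatou's lemma gives $u\in L^\ell(\Omega\times Q_T)$. \epr

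\section{Regularity of the solution}

We finally recover the class of trajectories considered in \cite{CM}.

\begin{Th}\label{reg}
Assume (H.1)--(H.4), $d\le d_p$ and (D$'$). The solution given by Theorem \ref{main} has a version with trajectories in $C([0,T],L^q(Q))$. It is the only solution with trajectories in $L^\infty(0,T;L^q(Q))$.
\end{Th}
\bpr By uniqueness, the solution does not depend on $m$. Since $q>d(p-1)/2$, we can take $m\ge q$ so close to $q(d+4)/d$ that $(d+4)p/m<2+d/q$. By (\ref{green}),
\begin{equation}\label{AG}
\|AG_t\xi\|_q\le C\,t^{-\frac12-\frac d4(\frac1s-\frac1q)^+}\|\xi\|_s,\qquad s\ge1 .
\end{equation}
Take $s=m/p$ and use H\"older's inequality in time. This shows that $K$ is bounded from $L^{m/p}(Q_T)$ to $C([0,T],L^q(Q))$; when $s>q$ one only needs $s>2$.

With $\tau_n$ as in the proof of Theorem \ref{main}, the adapted process
\[
y_n=Gu_0-K\big(1_{[0,\tau_n]}\,\cN(u)\big)
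\]
is therefore bounded in $C([0,T],L^q(Q))$ by a deterministic constant. By Lemma \ref{lip} and Picard's iteration, the equation $\tilde u=y_n+\cL(\tilde u)$ has a solution such that $E\int_0^T\|\tilde u\|_q^r\,dt<\infty$ for every $r<\infty$. The same lemma shows that $\tilde u=u$ on $[0,\tau_n]$.

The terms of $\cL(\tilde u)$ containing the $b_i$ are continuous in $L^q(Q)$, as one sees by taking $r>4$. For the stochastic term we use the factorization formula \cite[\S5.3]{DPZ}. With $a=\e/8$, this term equals
\[
\frac{\sin\pi a}\pi\int_0^t(t-s)^{a-1}G_{t-s}Y(s)\,ds,
\]
where $Y$ is the integral in Lemma \ref{sto} with $w(t)=t^{-a}$ and $\Phi=\sigma(\cdot,\cdot,\tilde u)$. By (D$'$) and that lemma, $Y\in L^r(0,T;L^q(Q))$ almost surely for every $r$. Taking $r>1/a$ gives continuity in $L^q(Q)$. Since almost surely $\tau_n=T$ for large $n$, the first assertion follows.

Let $u,v$ be two solutions with trajectories in $L^\infty(0,T;L^q(Q))$. Let $\tau$ be the first time $t$ at which the norm of one of them in $L^\infty(0,t;L^q(Q))$ exceeds $n$. Before $\tau$ we have $\|\cN(u)-\cN(v)\|_{q/p}\le C_n\|u-v\|_q$. For $s=q/p$, the power of $t$ in (\ref{AG}) is integrable by (H.4). With Lemma \ref{lip}, we find that $\varphi(t)=E\int_0^{t\wedge\tau}\|u-v\|_q^q\,ds$ satisfies $\varphi(t)\le\int_0^tk(t-s)\varphi(s)\,ds$ for an integrable $k$. Hence $\varphi=0$, and we conclude by letting $n\to\infty$. \epr

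\end{document}
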